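\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=2.5cm, bottom=2cm, left=2cm, right=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\B}{{\mathfrak B}}
\newcommand{\CC}{{\mathfrak C}}
\newcommand{\OO}{{\mathfrak O}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Eb}{\breve{E}}
\newcommand{\Kb}{\breve{K}}
\newcommand{\Bb}{\breve{\B}}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\bar}{\overline}

\title{Hopf-Galois module structure of ideals in tame and wild extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

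\begin{document}

\begin{abstract}
Let $L/K$ be a finite separable extension of local fields of residue characteristic $p$, with Galois closure $E/K$, and let $H=E[N]^{G}$ give a Hopf-Galois structure on $L/K$. Truman proved that if $H$ is commutative and $L/K$ is a tame Galois extension of $p$-adic fields then every fractional ideal of $L$ is free over $\OO_E[N]^{G}$. For commutative $H$ we determine exactly which ideals are free over this order, with no hypothesis on normality, characteristic or ramification. We deduce this from a necessary and sufficient condition which also covers noncommutative structures, including all those in which $N$ has a normal Sylow $p$-subgroup. Unlike in the classical theory, a noncommutative structure can have free ideals when $E/K$ is not weakly ramified. We also give the corresponding criterion for abelian extensions of number fields.
\end{abstract}

\maketitle

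\section{Introduction} \label{sec_intro}

By a {\em local field} we mean a complete discretely valued field, of either characteristic, with perfect residue field of characteristic $p>0$. If $L/K$ is a finite Galois extension of local fields with group $G$, then the first question of Galois module theory is which fractional ideals $\PP_L^{h}$ are free over the group ring $\OO_K[G]$. Its answer is due to Noether, Ullom \cite{Ullom} and K\"ock \cite{Kock}. In terms of the ramification groups $G_i$, the ideal $\PP_L^{h}$ is free if and only if $L/K$ is {\em weakly ramified} (that is, $G_2=1$) and $h\equiv 1 \pmod{|G_1|}$.

Hopf-Galois theory allows the same question to be put for other actions on $L$, and for extensions that are not normal. Let $L/K$ be finite and separable, with Galois closure $E/K$ and $G=\Gal(E/K)$. Every Hopf algebra giving a Hopf-Galois structure on $L/K$ has the form $H=E[N]^{G}$ for a group $N$ of order $[L:K]$ (see section \ref{sec_GP}), and the counterpart of the group ring is the order $\Lambda^{G}=\OO_E[N]^{G}$. This acts on every fractional ideal $\B$ of $L$. When $\B$ is free over $\Lambda^{G}$, its associated order $\{z\in H \mid z\cdot\B\subseteq\B\}$ is equal to $\Lambda^{G}$. A general reference for the subject is \cite{Childs}.

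For $p$-adic fields, Truman showed that $\OO_L$ is free over $\Lambda^{G}$ if $L/K$ is unramified, if $H$ is commutative and $p\nmid [L:K]$ \cite{Truman11}, or if $L/K$ is tame and Galois and $G_0$ acts trivially on $N$ \cite{Truman13}. The main theorem of \cite{Truman18} states that if $H$ is commutative and $L/K$ is tame and Galois then every fractional ideal is free over $\Lambda^{G}$. That paper also treats tame almost classically Galois extensions and tame abelian extensions of number fields, and shows by an example that commutativity cannot simply be omitted. For wild non-normal extensions of degree $p$, the freeness of ideals over their associated orders has been studied by Elder \cite{Elder} and, for $p$-adic fields, determined by Gil-Mu\~noz \cite{GilMunoz}.

In this paper we remove all of the hypotheses on $L/K$ from Truman's theorem, and prove a converse. Write $e$ for the ramification index of $L/K$, let $\B\OO_E=\PP_E^{j}$, and view $G$ and $N$ as groups of permutations of the embeddings of $L$ into $E$. We prove (Theorem \ref{thm_commutative}) that, for commutative $H$, the ideal $\B$ is free over $\Lambda^{G}$ if and only if either $L/K$ is tame or
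\[ e \mbox{ is a power of } p, \qquad G_2=1, \qquad G_1\subseteq N, \qquad j\equiv 1 \pmod{e}. \]
This is a consequence of our main theorem (Theorem \ref{thm_main}), which does not require commutativity. It gives four conditions which are sufficient for freeness in every Hopf-Galois structure, and which are also necessary whenever the largest normal $p$-subgroup of $N$ has tame fixed field. This proviso is satisfied if $N$ has a normal Sylow $p$-subgroup, if $L/K$ is tame, or if $H=K[G]$. In the general criterion weak ramification is replaced by a less restrictive condition: the ramification number of each nontrivial $g\in G_1$ must equal the order of its centralizer in the inertia group of $E/L$. Example \ref{ex_hermitian} shows that this can happen with $G_2\neq 1$, even for extensions of $p$-power degree.

It is natural to ask whether the four conditions are necessary for all Hopf-Galois structures. The first is necessary whenever $N$ is $p$-solvable (Proposition \ref{prop_solvable}), but Example \ref{ex_dihedral} shows that the answer in general is no. We do not obtain a complete criterion for the structures excluded by the proviso.

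Sections \ref{sec_wild}, \ref{sec_ppower} and \ref{sec_tame} lead to the proof of the main theorem, the central step being Theorem \ref{thm_ppower}. We specialize to commutative Hopf algebras in section \ref{sec_commutative}, and treat abelian extensions of number fields, with arbitrary ramification, in section \ref{sec_global}.

\section{Greither-Pareigis theory and ramification groups} \label{sec_GP}

For a local field $F$ we write $\OO_F$, $\PP_F$, $\pi_F$ and $v_F$ for the valuation ring, its maximal ideal, a uniformizer and the normalized valuation. For a finite group $M$ we put $\theta_M=\sum_{\mu\in M}\mu$.

Let $L/K$ be a finite separable extension of local fields with Galois closure $E/K$, let $G=\Gal(E/K)$, and let $X=G/\Gal(E/L)$. We identify $G$ with a transitive subgroup of $\Perm(X)$. By the theorem of Greither and Pareigis (\cite{GP}, \cite[\S 6]{Childs}), the Hopf-Galois structures on $L/K$ correspond to the regular subgroups $N$ of $\Perm(X)$ normalized by $G$. The Hopf algebra is $H=E[N]^{G}$, where $G$ acts naturally on $E$ and by conjugation on $N$.

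To describe the action, write $W[X]$ for the set of formal sums $\sum_{x\in X}y_x x$ with coefficients in an additive subgroup $W$ of $E$. The group $G$ acts on $E[X]$ through both $E$ and $X$, and $N$ acts $E$-linearly through $X$. Taking the coefficient of the trivial coset $\bar{1}$ identifies $E[X]^{G}$ with $L$, and the action of $E[N]$ on $E[X]$ restricts to that of $H$ on $L$:
\begin{equation} \label{eqn_action}
\Big(\sum_{\eta\in N}c_\eta\eta\Big)\cdot y=\sum_{\eta\in N}c_\eta\,\eta^{-1}(\bar{1})[y].
\end{equation}

We fix the following notation. Let $\Lambda=\OO_E[N]$, let $D=G_0\cap\Gal(E/L)$ be the inertia group of $E/L$, and let $e=[G_0:D]$. Note that $L/K$ is tame if and only if $G_1=1$. Let $\B$ be a fractional ideal of $L$, and define $j$ by $\B\OO_E=\PP_E^{j}$. Then $|D|$ divides $j$ and $\B=\PP_E^{j}[X]^{G}$, so $\B$ is a $\Lambda^{G}$-module. Comparing ranks, it is free if and only if it is generated by one element, and such an element is then a free generator of $E[X]$ over $E[N]$.

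For $1\neq g\in G_1$ let $b(g)=v_E(g(\pi_E)/\pi_E-1)$, so that $b(g)$ is the largest $i$ with $g\in G_i$. For a subgroup $P$ of $G_1$ let
\[ s_P=\sum_{1\neq g\in P}b(g), \qquad\mbox{and put}\qquad s=s_{G_1}. \]
We need three facts from \cite[III \S 3, IV \S\S 1--2]{Serre}, which hold in any finite Galois extension of local fields. First, by Hilbert's formula for the different, if $F=E^{P}$ then
\begin{equation} \label{eqn_trace}
\Tr_{E/F}(\PP_E^{i})=\PP_F^{\lceil (i+s_P)/|P|\rceil}.
\end{equation}
Second, if $M$ is normal in $P$ and $g\in P\setminus M$, then in the extension $E^{M}/F$ we have
\begin{equation} \label{eqn_herbrand}
b(gM)=\frac{1}{|M|}\sum_{\mu\in M}b(g\mu).
\end{equation}
Third, a subgroup $A$ of $G_0$ of order prime to $p$ is cyclic and acts on $\PP_E/\PP_E^{2}$ by a faithful character $\omega$, and $G_i/G_{i+1}$ embeds $A$-equivariantly in $\PP_E^{i}/\PP_E^{i+1}$ for $i\geq 1$. Writing $A_g$ for the centralizer of $g$ in $A$, it follows that
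\begin{equation} \label{eqn_divides}
|A_g| \mbox{ divides } b(g) \qquad (1\neq g\in G_1).
\end{equation}
We shall also use the classical result quoted in the introduction \cite[Theorem 1.1]{Kock}:

\begin{thm}[Ullom, K\"ock] \label{thm_kock}
Let $E/F$ be a finite Galois extension of local fields with group $J$. Then $\PP_E^{i}$ is free over $\OO_F[J]$ if and only if $J_2=1$ and $i\equiv 1\pmod{|J_1|}$.
\end{thm}

As in \cite[Proposition 3.3]{Truman18}, we may pass from $G$ to $G_0$. Let $\Kb$ and $\Eb$ be the completions of the maximal unramified extensions of $K$ and $E$. Their common residue field $k$ is algebraically closed, and $\Gal(\Eb/\Kb)=G_0$, with the same ramification filtration.

\begin{prop} \label{prop_base_change}
$\B$ is free over $\Lambda^{G}$ if and only if $\Bb=\PP_{\Eb}^{j}[X]^{G_0}$ is free over $\OO_{\Eb}[N]^{G_0}$.
\end{prop}
\begin{proof}
By Galois descent for the unramified extension $E^{G_0}/K$, followed by flat base change, the second module and order are obtained from the first by applying $\OO_{\Kb}\otimes_{\OO_K}-$. By Nakayama's lemma, freeness can be tested modulo $\pi_K$ in both cases. Modulo $\pi_K$ it is unaffected by extension of the residue field, by the Noether-Deuring theorem.
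\end{proof}

\section{The action of wild inertia} \label{sec_wild}

In this section we show that freeness restricts the action of $G_1$ on $N$. Let $M$ be a $G$-stable normal subgroup of $N$. The set $M\backslash X$ of $M$-orbits is a transitive $G$-set, corresponding to the fixed field $L^{M}$, and the regular action of $N/M$ on it gives a Hopf-Galois structure on $L^{M}/K$. We have $L^{M}=L\cap\theta_M E[X]$, and $\theta_M$ acts on $L$ as the trace to $L^{M}$. Descent of generators by the trace appears in \cite[Lemma 6]{ByottLettl} and \cite[Proposition 5.1]{Truman18}; for the order $\Lambda^{G}$ it needs no tameness hypothesis.

\begin{prop} \label{prop_quotient}
Suppose that $\B$ is free over $\Lambda^{G}$. Then $\B\cap L^{M}$ is equal to $\theta_M\cdot\B$ and is free over $\OO_E[N/M]^{G}$, and the natural map $\Lambda^{G}\rightarrow\OO_E[N/M]^{G}$ is surjective.
\end{prop}
\begin{proof}
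Let $\B=\Lambda^{G}\cdot y$. For $z\in\Lambda^{G}$ we have $z\cdot y\in L^{M}$ if and only if $z$ lies in $\Lambda\cap\theta_M E[N]=\theta_M\Lambda$, which is $G$-equivariantly isomorphic to $\OO_E[N/M]$. Hence $\theta_M\cdot y$ is a free generator of $\B\cap L^{M}$ over $\OO_E[N/M]^{G}$. Now $\theta_M\cdot\B$ is a fractional ideal of $L^{M}$, so it is stable under $\OO_E[N/M]^{G}$. It contains $\theta_M\cdot y$, and is therefore all of $\B\cap L^{M}$. Since $\theta_M\cdot\B=\Lambda^{G}\cdot(\theta_M\cdot y)$, the surjectivity follows.
\end{proof}

We apply this to the commutator subgroup $[N,G_1]$, which is $G$-stable and normal in $N$.

\begin{prop} \label{prop_commutator}
Suppose that $\B$ is free over $\Lambda^{G}$, and let $M=[N,G_1]$. Then $M=[M,G_1]$. In particular, if $M$ is a $p$-group then $G_1$ centralizes $N$.
\end{prop}
\begin{proof}
Let $\eta\in N$. By Proposition \ref{prop_quotient}, the sum of the distinct $G$-conjugates of $\eta M$ in $\OO_E[N/M]$ is the image of some $\sum c_\nu\nu\in\Lambda^{G}$, and so $\sum_{\nu\in\eta M}c_\nu=1$. The $p$-group $G_1$ permutes the coset $\eta M$, and
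\[ c_{g\nu g^{-1}}=g(c_\nu)\equiv c_\nu \pmod{\PP_E} \qquad (g\in G_1). \]
Each nontrivial orbit therefore contributes an element of $\PP_E$ to the sum, and so $G_1$ fixes an element of $\eta M$. Thus $N=MN^{G_1}$, whence $[N,G_1]=[M,G_1]$. If $M$ is a $p$-group then $M\rtimes G_1$ is nilpotent, and this forces $M=1$.
\end{proof}

This is all that the main theorem requires, but the conclusion holds much more widely:

\begin{prop} \label{prop_solvable}
If $N$ is $p$-solvable and $\B$ is free over $\Lambda^{G}$, then $G_1$ centralizes $N$.
\end{prop}
\begin{proof}
We use induction on $|N|$. Suppose that $M=[N,G_1]\neq 1$. By Proposition \ref{prop_quotient} and induction, $M$ is contained in every nontrivial $G$-stable normal subgroup of $N$. In particular $M$ is characteristically simple. It is not a $p$-group, by Proposition \ref{prop_commutator}, so its order is prime to $p$.

We first show that $G_1\subseteq N$. The abstract semidirect product $\Delta=N\rtimes G$ acts on $X$. Let $G'$ be the stabilizer of $\bar{1}$, so that $\Delta=N\rtimes G'=G'G$. Then $P'=G'\cap NG_1$ is a normal $p$-subgroup of $G'$ with $NP'=NG_1$. The subgroup $MG_1$ is normal in $\Delta$, so $\Delta$ acts transitively on the set of its Sylow $p$-subgroups. One of these is $G_1$, which is fixed by $G$, and so $G'$ is transitive on the set. Since its cardinality is prime to $p$, the group $P'$ lies in the kernel $Z$ of the action. As $[M,G_1]=M$, the group $M$ does not normalize $G_1$ in $\Delta$. Thus $M\not\subseteq Z$, and so $Z\cap N=1$. Hence $P'$ centralizes $N$, and since it fixes $\bar{1}$ it acts trivially on $X$. It follows that $G_1\subseteq N$ in $\Perm(X)$.

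The subgroup $G_1$ is not normal in $N$, since it does not contain $M$. Choose $\eta\in N$ not normalizing it, and let $U$ be the stabilizer of the coset $\eta G_1$ under conjugation by $G$. Then $G_1\not\subseteq U$, so $K'=E^{U}$ is wildly ramified over $K$. Let $e'$ be the ramification index of $E/K'$. By transitivity, the exponent $|G_0|-1+s$ of the different of $E/K$ is at least $(e'-1)+|G_0|$, and so $s\geq e'$. Now consider
\[ z=\sum_{g\in G/U}g(\pi_{K'}^{-1})\,(g\eta g^{-1})\,\theta_{G_1}, \]
which lies in $H$ but not in $\Lambda^{G}$. For $y\in\B$, the coefficients of $\theta_{G_1}\cdot y\in E[X]$ are the traces to $E^{G_1}$ of the coefficients of $y$, so by \eqref{eqn_trace} they lie in $\PP_E^{j+s}$. Therefore $z\cdot\B\subseteq\B$, which is impossible if $\B$ is free over $\Lambda^{G}$.
\end{proof}

\section{Totally ramified extensions of $p$-power degree} \label{sec_ppower}

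In this section only, $E$ denotes a local field with algebraically closed residue field $k$ which is Galois over a local subfield with group $P\rtimes D$, where $P$ is a $p$-group and $p\nmid|D|$. We do not assume that $D$ acts faithfully on $P$. Let $j$ be a multiple of $|D|$, and put
\[ F=E^{P}, \qquad R=\OO_F[P], \qquad \CC=\PP_E^{j}. \]
The group $D$ acts on $R$ through $\OO_F$ and by conjugation on $P$, and $\CC^{D}$ is an $R^{D}$-module. We shall prove that it is free exactly when, in addition to a congruence on $j$, the ramification numbers are as small as \eqref{eqn_divides} permits:

\begin{thm} \label{thm_ppower}
$\CC^{D}$ is free over $R^{D}$ if and only if $|P|$ divides $j+s_P$ and $b(g)=|D_g|$ for all $1\neq g\in P$. In that case its generators are the elements $y\in E^{D}$ with $v_E(y)=j$.
\end{thm}

Since $p\nmid|D|$, taking $D$-invariants is exact; we use this without comment. Moreover, an $\OO_F$-lattice $Y$ with a semilinear action of $D$ has a basis of eigenvectors, so that
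\begin{equation} \label{eqn_lattice}
Y\cong\bigoplus_{\nu}\PP_F^{-i_\nu} \qquad (0\leq i_\nu<|D|).
\end{equation}
The integers $i_\nu$ are determined by the $k[D]$-module $Y/\PP_FY$, and $Y/\OO_FY^{D}$ has length $\sum i_\nu$.

We begin with the congruence and the generators. For $D=1$, compare \cite{Johnston}.

\begin{prop} \label{prop_generators}
If $\CC^{D}$ is free over $R^{D}$ then its generators are the elements of $E^{D}$ of valuation $j$, and $|P|$ divides $j+s_P$.
\end{prop}
\begin{proof}
Let $y$ be a generator and $\varepsilon:R\rightarrow\OO_F$ the augmentation. Since $R$ is local, $z\in R^{D}$ is a unit if and only if $\varepsilon(z)$ is a unit. We have $zy\equiv\varepsilon(z)y \pmod{\PP_E^{j+1}}$, and $E^{D}$ contains elements of valuation $j$. This gives the first assertion. Next, $\theta_Pzy=\varepsilon(z)\theta_Py$ and $\theta_Py\neq 0$, so $\theta_Py$ does not lie in $\theta_P(\PP_E^{j+1})^{D}=(\theta_P\PP_E^{j+1})^{D}$. Hence $\PP_E^{j}$ and $\PP_E^{j+1}$ have different traces, and the second assertion follows from \eqref{eqn_trace}.
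\end{proof}

For the rest of the section we therefore assume that $|P|$ divides $j+s_P$, and fix $y\in E^{D}$ with $v_E(y)=j$. Freeness is then equivalent to the inclusion $\CC^{D}\subseteq Ry$. In particular, if it holds for a subgroup of $D$ then it holds for $D$.

\begin{prop} \label{prop_one_break}
Suppose that $P\neq 1$ and that $b(g)=b$ for all $1\neq g\in P$. Let $A$ be the centralizer of $P$ in $D$. Then $D_g=A$ for all $g\neq 1$, and $\CC^{D}$ is free over $R^{D}$ if and only if $|A|=b$. In that case $\CC^{A}$ is free over $\OO_F^{A}[P]$.
\end{prop}
\begin{proof}
The first assertion holds because $P$ embeds in a $k$-line on which $D$ acts by $\omega^{b}$. Replacing $E$ by $E^{A}$ and $D$ by $D/A$ divides $j$ and $b$ by $|A|$ and changes neither $\CC^{D}$ nor $R^{D}$, so we may assume that $A=1$. If $b=1$ then $j\equiv 1\pmod{|P|}$, so $\CC$ is free over $R$ by Theorem \ref{thm_kock}, and hence $\CC^{D}$ is free over $R^{D}$.

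Conversely, suppose that $\CC^{D}\subseteq Ry$. Then $Ry\cong R$, and the lattices $Ry\subseteq\CC$ have the same $D$-invariants. Their reductions modulo $\PP_F$ are $k[P]$ and $\bigoplus_{i=0}^{|P|-1}\omega^{j+i}$. Since $D$ acts freely on $P\setminus\{1\}$ and $\omega^{j}=1$, each of these is the sum of the trivial module and $(|P|-1)/|D|$ copies of $k[D]$. By \eqref{eqn_lattice}, $\OO_F\CC^{D}$ has the same colength in both lattices, so $Ry=\CC$. Theorem \ref{thm_kock} now gives $b=1$.
\end{proof}

The next proposition will allow us to pass from $P$ to its last ramification group.

\begin{prop} \label{prop_automorphism}
Let $M$ be an abelian $D$-stable subgroup of $P$, let $Y$ be an $\OO_F$-lattice with a semilinear action of $D$, and let $Z=(\OO_F[M]\otimes_{\OO_F}Y)^{D}$. Then every $\OO_F[M]^{D}$-endomorphism $\varphi$ of $Z$ satisfying $\theta_M\varphi=\theta_M$ is bijective.
\end{prop}
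\begin{proof}
By \eqref{eqn_lattice}, $Z$ is a direct sum of modules $Z_i=\PP_F^{-i}[M]^{D}$ with $0\leq i<|D|$. We claim that these are indecomposable. Each $Z_i$ is a full lattice in the algebra $F[M]^{D}$ and contains $1$, so its endomorphisms are multiplications by elements of $Z_i$. If $F$ has characteristic $p$ then $F[M]$ has no idempotents other than $0$ and $1$. If $F$ has characteristic $0$ then the coefficient of the identity in any other idempotent is $r/|M|$ for an integer $0<r<|M|$. This has valuation at most $-v_F(p)\leq-|D|$, so the idempotent does not lie in $Z_i$. The claim follows.

By Fitting's lemma $Z=Z'\oplus Z''$, where $\varphi$ is bijective on $Z'$ and topologically nilpotent on $Z''$. Since $\theta_M\varphi^{n}=\theta_M$ for all $n$, we have $\theta_MZ''=0$. By the Krull-Schmidt theorem \cite[\S 6]{CR}, $Z''$ is a direct sum of modules $Z_i$, none of which is annihilated by $\theta_M$. Therefore $Z''=0$.
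\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ppower}.]
It remains to show that $\CC^{D}\subseteq Ry$ if and only if $b(g)=|D_g|$ for all $g\neq 1$. We use induction on $|P|$, the case $P=1$ being trivial.

Let $b$ be the largest value of $b(g)$, let $M=P_b$ be the last nontrivial ramification group, and let $A$ be the centralizer of $M$ in $D$. The group $M$ is abelian, and Proposition \ref{prop_one_break} shows that $D_\mu=A$ for $1\neq\mu\in M$. Put $\bar{E}=E^{M}$ and $\bar{R}=\OO_F[P/M]$. For $g\notin M$ and $\mu\in M$ we have $b(g\mu)=b(g)$, so $b(gM)=b(g)$ by \eqref{eqn_herbrand}, and $s_P=s_M+|M|s_{P/M}$. Hence $j'=(j+s_M)/|M|$ is an integer and $|P/M|$ divides $j'+s_{P/M}$. By \eqref{eqn_trace}, $\theta_M$ maps $\CC$ onto $\bar{\CC}=\PP_{\bar{E}}^{j'}$ and $\PP_E\CC$ onto $\PP_{\bar{E}}\bar{\CC}$. Thus $\bar{y}=\theta_My$ is a $D$-invariant element of $\bar{E}$ of valuation $j'$, and in particular $|D|$ divides $j'$. Our standing assumptions therefore hold for both $E/\bar{E}$ and $\bar{E}/F$.

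Suppose first that $b(g)=|D_g|$ for all $g\neq 1$. Then $|A|=b$, and $\CC^{A}$ is free over $\OO_{\bar{E}}^{A}[M]$ by Proposition \ref{prop_one_break}. Let $g\notin M$. For $\mu\in M$, the subgroups $D_g$ and $D_{g\mu}$ of the cyclic group $D$ have the same order, so they coincide. Hence $D_g\subseteq A$. The centralizer $A_{gM}$ of $gM\in P/M$ thus contains $D_g$, and so has order exactly $b(gM)$ by \eqref{eqn_divides}. By induction, applied to $(P/M)\rtimes A$, we obtain
\[ \theta_M\CC^{A}=\bar{\CC}^{A}=\bar{R}^{A}\bar{y}=\theta_MR^{A}y. \]
The kernel of $\theta_M$ on the free module $\CC^{A}$ is $I\CC^{A}$, where $I$ is the augmentation ideal of $\OO_F^{A}[M]$. Therefore $\CC^{A}=R^{A}y+I\CC^{A}$. Nakayama's lemma over the local ring $\OO_F^{A}[M]$ gives $\CC^{A}=R^{A}y$, and so $\CC^{D}\subseteq Ry$.

Suppose conversely that $\CC^{D}\subseteq Ry$, so that $y$ is a free generator of $E$ over $F[P]$. Since $|D|$ and $|M|$ are coprime, the stabilizer in $D$ of any coset of $M$ fixes an element of that coset. We may therefore choose a $D$-stable set $\Sigma$ of coset representatives for $M$ in $P$. Define an $F[M]$-linear map $\varphi:E\rightarrow E$ by
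\[ \varphi(g(y))=y\,\bar{y}^{-1}g(\bar{y}) \qquad (g\in\Sigma). \]
This commutes with $D$ and satisfies $\theta_M\varphi=\theta_M$, and
\begin{equation} \label{eqn_chain}
\varphi(Ry)=\sum_{\mu\in M}\mu(y)\,\bar{y}^{-1}(\bar{R}\bar{y})\;\subseteq\;\sum_{\mu\in M}\mu(y)\,\bar{y}^{-1}\bar{\CC}=\OO_{\bar{E}}[M]y\;\subseteq\;\CC.
\end{equation}
Hence $\varphi$ maps $\CC^{D}=(Ry)^{D}$ into itself. As $Ry\cong\OO_F[M]\otimes_{\OO_F}\OO_F[\Sigma]$, Proposition \ref{prop_automorphism} shows that $\varphi(\CC^{D})=\CC^{D}$. All three modules in \eqref{eqn_chain} therefore have the same $D$-invariants.

From the second inclusion and Proposition \ref{prop_one_break} we obtain $|A|=b$, which is the required equality for the elements of $M$. We also see that the sums in \eqref{eqn_chain} are direct. The quotient of the second module by the first is thus a direct sum of copies of $\bar{\CC}/\bar{R}\bar{y}$ indexed by $M$. Those indexed by the $D$-orbit of an element $\mu\neq 1$ form the $D$-module induced from the $A$-module $\bar{\CC}/\bar{R}\bar{y}$. Since this has no nonzero invariants, $\bar{\CC}^{A}\subseteq\bar{R}\bar{y}$. By induction, $|A_{gM}|=b(gM)=b(g)$ for all $g\notin M$. Finally, $A_{gM}$ fixes some element of $gM$ and centralizes $M$, so $A_{gM}\subseteq D_g$. By \eqref{eqn_divides}, $|D_g|=b(g)$.
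\end{proof}

\section{The action of tame inertia} \label{sec_tame}

We return to the notation of section \ref{sec_GP}, and assume until the statement of Theorem \ref{thm_main} that $G_1$ centralizes $N$. Then $G_1$ acts freely on $X$, so $p\nmid|D|$, and we may write $G_0=G_1\rtimes C$ with $C$ cyclic and $D\subseteq C$. Every subgroup of $G_0$ of order prime to $p$ is conjugate in $G_0$ to a subgroup of $C$. The stabilizers in $G_0$ of the points of $X$ all have order $|D|$, because $G_0$ is normal in the transitive group $G$. Hence every $G_0$-orbit in $X$ is isomorphic to $G_0/D$.

Let $F=\Eb^{G_1}$, so that $\OO_{\Eb}[N]^{G_0}=\OO_F[N]^{C}$. Choose a uniformizer $t$ of $F$ on which $C$ acts by a character $\chi$. This character is faithful, and we use the same letter for its reduction $C\rightarrow k^{\times}$. Put
\[ a=\lceil (j+s)/|G_1|\rceil. \]
By \eqref{eqn_trace} there exists $w\in\PP_{\Eb}^{j}$ with $\Tr_{\Eb/F}(w)=t^{a}$. After projecting to an eigenspace, we may assume that $t^{-a}w$ is fixed by $C$. Then $W=\OO_F[G_1]w$ is a $G_0$-stable submodule of $\PP_{\Eb}^{j}$, and $\B_0=W[X]^{G_0}$ is an $\OO_F[N]^{C}$-submodule of $\Bb$. We use $\B_0$ to replace $\Bb$ by a module in which only tame inertia appears.

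\begin{prop} \label{prop_to_tame}
We have $\B_0=\Bb$ if and only if $|G_1|$ divides $j+s$ and $b(g)=|D_g|$ for all $1\neq g\in G_1$. In that case $D$ fixes $t^{a}$, and $\Bb\cong\PP_F^{a}[X]^{C}$ as $\OO_F[N]^{C}$-modules.
\end{prop}
\begin{proof}
By the description of the $G_0$-orbits, $\B_0=\Bb$ if and only if $W^{D}=(\PP_{\Eb}^{j})^{D}$. This equality implies that $v_{\Eb}(w)=j$. So does the condition that $|G_1|$ divides $j+s$, by \eqref{eqn_trace}. We may therefore assume that $v_{\Eb}(w)=j$. Then $D$ acts on the eigenvector $w$ by $\omega^{j}=1$, so it fixes $t^{a}$, and $W^{D}=\OO_F[G_1]^{D}w$. The first assertion now follows from Theorem \ref{thm_ppower}.

Define
\[ \iota:\PP_F^{a}[X]\rightarrow W[X]^{G_1}, \qquad \iota(u)=\sum_{g\in G_1}g(t^{-a}wu). \]
This map commutes with $C$, and it is $\OO_F[N]$-linear because $G_1$ centralizes $N$. Since $G_1$ acts freely on $X$, the target is spanned over $\OO_F$ by the elements
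\[ \sum_{g\in G_1}g\big(h(w)\,x\big)=\iota\big(t^{a}\,h^{-1}(x)\big) \qquad (h\in G_1,\ x\in X). \]
Thus $\iota$ is surjective, and it maps $\PP_F^{a}[X]^{C}$ onto $\B_0$. If $\B_0=\Bb$ then these two modules have the same rank, and so are isomorphic.
\end{proof}

\begin{prop} \label{prop_necessity}
Let $T$ be a $G$-stable normal $p$-subgroup of $N$ such that $G_1$ acts trivially on $T\backslash X$. If $\Bb$ is free over $\OO_F[N]^{C}$ then $\B_0=\Bb$.
\end{prop}
\begin{proof}
For $\alpha\in\Eb$ and $x\in X$ we have $\theta_T\cdot\sum_{g\in G_1}g(\alpha x)=\Tr_{\Eb/F}(\alpha)\,\theta_T\cdot x$. Since $W$ and $\PP_{\Eb}^{j}$ have the same trace, $W[X]^{G_1}$ and $\PP_{\Eb}^{j}[X]^{G_1}$ have the same image under $\theta_T$. Taking $C$-invariants, $\theta_T\cdot\B_0=\theta_T\cdot\Bb$.

Let $y$ be a free generator of $\Bb$, choose $y_0\in\B_0$ with $\theta_T\cdot y_0=\theta_T\cdot y$, and write $y_0=z\cdot y$ with $z\in\OO_F[N]^{C}$. Then $\theta_T(z-1)=0$, so $z-1$ lies in the kernel of $\OO_F[N]\rightarrow\OO_F[N/T]$. This kernel is contained in the Jacobson radical, as $T$ is a normal $p$-subgroup. Hence $z$ is a unit, and $y_0$ generates $\Bb$.
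\end{proof}

Next we decide when $\PP_F^{a}[X]^{C}$ is free. The group $\Gamma=N\rtimes C$ acts on $X$. It also acts on $N$, with $N$ acting by left translation and $C$ by conjugation. The permutation modules $k[X]$ and $k[N]$ are projective over $k[\Gamma]$, since they are free over $k[N]$ and $p\nmid|C|$. We view $\chi$ as a character of $\Gamma$. For an indecomposable projective $k[\Gamma]$-module $Q$, define
\[ Q^{+}=\chi^{i}\otimes Q, \quad\mbox{where $i\geq 0$ is minimal such that } (\chi^{i}\otimes Q)^{C}\neq 0, \]
and extend this operation additively to all finitely generated projective modules. Every summand of $k[N]$ is generated by a $C$-invariant element, so $k[N]^{+}\cong k[N]$.

\begin{prop} \label{prop_plus}
$\PP_F^{a}[X]^{C}$ is free over $\OO_F[N]^{C}$ if and only if $(\chi^{a}\otimes k[X])^{+}\cong k[N]$.
\end{prop}
\begin{proof}
Let $\Omega$ be the twisted group ring of $\Gamma$ over $\OO_F$, where $\Gamma$ acts on $\OO_F$ through $C$. This is an $\OO_{\Kb}$-order with $\Omega/t\Omega=k[\Gamma]$. Finitely generated projective $\Omega$-modules are therefore determined by their reductions modulo $t$, and decompositions of the reductions lift \cite[\S 6]{CR}. The modules $\OO_F[N]$ and $\cY=\PP_F^{a}[X]$ are projective, with reductions $k[N]$ and $\chi^{a}\otimes k[X]$.

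Decompose $\cY$ into indecomposable summands. For a summand $\cQ$ with reduction $Q$, let $i$ be as in the definition of $Q^{+}$. Since $t^{n}\cQ/t^{n+1}\cQ\cong\chi^{n}\otimes Q$, the module $t^{i}\cQ$ is projective with reduction $Q^{+}$, and it contains $\cQ^{C}$. Let $\cY^{+}$ be the sum of the modules $t^{i}\cQ$. Then $(\cY^{+})^{C}=\cY^{C}$, and the condition in the statement is equivalent to $\cY^{+}\cong\OO_F[N]$. It is therefore sufficient.

Conversely, suppose that $\cY^{C}$ has a free generator $y$. Then $\Omega\cY^{C}=\OO_F[N]y\cong\OO_F[N]$, so it is enough to show that $\Omega\cY^{C}=\cY^{+}$. For each summand $\cQ$, the module $\cN=\Omega\cQ^{C}$ is a direct summand of $\Omega\cY^{C}$, and hence is projective. We must show that $\cN=t^{i}\cQ$.

Let $V$ be the simple head of $Q$, and let $l\geq 0$ be minimal such that $(\chi^{l}\otimes V)^{C}\neq 0$, so that $i\leq l<|C|$. The module $t^{l}\cQ$ has simple head $\chi^{l}\otimes V$, so it is generated by a $C$-invariant element, and $t^{l}\cQ\subseteq\cN$. Since $l<|C|$, the ring $\OO_F/t^{l+1}\OO_F$ is a $k$-algebra, and we may form the $\Omega$-module
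\[ \cV=(\OO_F/t^{l+1}\OO_F)\otimes_kV. \]
The surjection $\cQ\rightarrow V$ lifts to a surjection $\psi:\cQ\rightarrow\cV$. By the choice of $l$ we have $\cV^{C}\subseteq t^{l}\cV$, and so $\psi(\cN)=t^{l}\cV=\psi(t^{l}\cQ)$. As $\cN$ is projective, there is a homomorphism $\beta:\cN\rightarrow t^{l}\cQ$ with $\psi\beta=\psi$. The restriction of $\beta$ to $t^{l}\cQ$ induces the identity on the head $t^{l}\cV$, so it is an automorphism. Thus $t^{l}\cQ$ is a direct summand of $\cN$ of full rank, and $\cN=t^{l}\cQ$. In particular $\cQ^{C}\subseteq t^{l}\cQ$, which gives $i=l$.
\end{proof}

We now assemble these results.

\begin{thm} \label{thm_main}
Let $L/K$ be a finite separable extension of local fields, let $H=E[N]^{G}$ give a Hopf-Galois structure on $L/K$, and let $\B$ be a fractional ideal of $L$, with $\B\OO_E=\PP_E^{j}$. Then $\B$ is free over $\OO_E[N]^{G}$ if the following conditions hold:
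\begin{enumerate}
\item[(i)] $G_1$ centralizes $N$;
\item[(ii)] $b(g)=|D_g|$ for all $1\neq g\in G_1$, where $D$ is the inertia group of $E/L$;
\item[(iii)] $a=(j+s)/|G_1|$ is an integer;
\item[(iv)] $(\chi^{a}\otimes k[X])^{+}\cong k[N]$ as $k[N\rtimes C]$-modules.
\end{enumerate}
Let $T$ be the largest normal $p$-subgroup of $N$. If $L^{T}/K$ is tame, and in particular if $N$ has a normal Sylow $p$-subgroup, then these conditions are also necessary.
\end{thm}
\begin{proof}
If (i)--(iii) hold then, by Propositions \ref{prop_base_change}, \ref{prop_to_tame} and \ref{prop_plus}, $\B$ is free if and only if (iv) holds. Now suppose that $\B$ is free and that $L^{T}/K$ is tame. Then $G_1$ acts trivially on $T\backslash X$. Since $N/T$ acts faithfully on this set, $[N,G_1]\subseteq T$, and (i) follows from Proposition \ref{prop_commutator}. Conditions (ii) and (iii) then follow from Propositions \ref{prop_necessity} and \ref{prop_to_tame}. Finally, if $T$ is a Sylow $p$-subgroup then $L^{T}/K$ has degree prime to $p$, and so is tame.
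\end{proof}

For the classical structure on a Galois extension, $L^{T}/K$ is tame, $D=1$, and $G$ centralizes $N$. Conditions (i) and (iv) are then automatic, and (ii) and (iii) are the conditions of Theorem \ref{thm_kock}. Here is another case in which (iv) may be omitted:

\begin{cor} \label{cor_ppower}
If $e$ is a power of $p$ then {\rm (i)--(iii)} imply {\rm (iv)}. In particular, for any Hopf-Galois structure on an extension of $p$-power degree, $\B$ is free over $\Lambda^{G}$ if and only if {\rm (i)--(iii)} hold.
\end{cor}
\begin{proof}
In this case $C=D$. Thus $\chi^{a}=1$ by Proposition \ref{prop_to_tame}, and $k[X]\cong k[N]$ because $C$ fixes a point of $X$.
\end{proof}

The following example shows that Ullom's necessary condition $G_2=1$ does not extend to Hopf-Galois structures.

\begin{example} \label{ex_hermitian}
Let $q>1$ be a power of $p$, and let $E$ be the completion at infinity of the function field of the Hermitian curve $y^{q}+y=x^{q+1}$ over $\mathbb{F}_{q^{2}}$. Then $v_E(x)=-q$ and $v_E(y)=-q-1$, so $x/y$ is a uniformizer. Let $P$ be the group of the $q^{3}$ automorphisms
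\[ g_{\alpha,\beta}:(x,y)\mapsto(x+\alpha,\;y+\alpha^{q}x+\beta) \qquad (\alpha,\beta\in\mathbb{F}_{q^{2}},\ \beta^{q}+\beta=\alpha^{q+1}), \]
and let $D$ consist of the automorphisms $(x,y)\mapsto(\zeta x,y)$ with $\zeta^{q+1}=1$. Put $G=P\rtimes D$, $K=E^{G}$ and $L=E^{D}$. Then $L/K$ is totally ramified of degree $q^{3}$, with Galois closure $E$ and $G_1=P$. For $g=g_{\alpha,\beta}\neq 1$ we have
\[ \frac{g(x/y)}{x/y}=\frac{1+\alpha/x}{1+\alpha^{q}x/y+\beta/y}. \]
If $\alpha\neq 0$ then $b(g)=1$ and $D_g=1$, and if $\alpha=0$ then $b(g)=q+1$ and $D_g=D$. Thus (ii) holds, and $s=(q+1)(q^{2}-1)$. The centralizer $N$ of the regular subgroup $P$ in $\Perm(X)$ is regular, is normalized by $G$, and satisfies (i). By Corollary \ref{cor_ppower}, $\PP_L^{h}$ is free over $\Lambda^{G}$ if and only if $h\equiv 1-q^{2}\pmod{q^{3}}$. However, $G_{q+1}\neq 1$.
\end{example}

The hypothesis on $L^{T}$ cannot be removed from the second part of Theorem \ref{thm_main}, even for cyclic extensions:

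\begin{example} \label{ex_dihedral}
Let $p=2$, let $n\geq 3$ be odd, and suppose that $K$ contains the $n^{th}$ roots of unity. Let $K'=K(\varpi)$ and $L=K'(t)$, where $\varpi^{2}+\pi_K\varpi+\pi_K=0$ and $t^{n}=\pi_K$. Then $L/K$ is totally ramified and cyclic with group $G=\langle\sigma\rangle\times\langle\tau\rangle$, where $\sigma$ has order $n$ and fixes $\varpi$, and $\tau$ has order $2$ and fixes $t$. Since $K'/K$ has ramification number $1$, we have $b(\tau)=n$. As $D=1$, condition (ii) fails.

Define $\kappa\in\Perm(G)$ by $\kappa(\sigma^{i}\tau^{m})=\sigma^{-i}\tau^{m+1}$. Then $N=\langle\sigma,\kappa\rangle$ is a regular dihedral group, normalized by $\sigma$ and centralized by $\tau$. The order $\Lambda^{G}$ contains $\OO_K[\sigma]$ and the elements
\[ z_l=\frac{1}{n}\sum_{i=0}^{n-1}\sigma^{i}(t^{l})\,\sigma^{2i}\kappa \qquad (l\geq 0). \]
By \eqref{eqn_action}, if $u\in K'$ and $n$ divides $l+2r$ then $z_l\cdot(t^{r}u)=t^{l+r}\tau(u)$. With $r$ running from $1$ to $(n-1)/2$, we have
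\[ \PP_L^{n}=\PP_{K'}\oplus\bigoplus_{r}\big(t^{r}\PP_{K'}\oplus t^{n-r}\OO_{K'}\big). \]
Let $y=\varpi+\sum_r(t^{r}\varpi+t^{n-r})$. Using the idempotents of $\OO_K[\sigma]$, we see that $\Lambda^{G}\cdot y$ contains $\varpi$, $t^{r}\varpi$ and $t^{n-r}$. Applying $z_0$, $z_{n-2r}$ and $z_{2r}$ respectively, it contains $\tau(\varpi)$, $t^{n-r}\tau(\varpi)$ and $t^{r}\pi_K$. Now $\{\varpi,\tau(\varpi)\}$ and $\{\varpi,\pi_K\}$ are $\OO_K$-bases of $\PP_{K'}$, and $\{1,\tau(\varpi)\}$ is a basis of $\OO_{K'}$. Therefore $\PP_L^{n}=\Lambda^{G}\cdot y$ is free over $\Lambda^{G}$.
\end{example}

\section{Commutative Hopf-Galois structures} \label{sec_commutative}

When $N$ is abelian the conditions of Theorem \ref{thm_main} become much simpler. We first show that the behaviour seen in Example \ref{ex_hermitian} requires $G_1$ to be nonabelian.

\begin{prop} \label{prop_abelian_weak}
Suppose that $G_1$ is abelian and centralizes $N$. Then {\rm (ii)} holds if and only if $G_2=1$.
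\end{prop}
\begin{proof}
If $G_2=1$ then (ii) follows from \eqref{eqn_divides}. Suppose that (ii) holds and that the last nontrivial ramification group is $M=G_b$ with $b>1$. The centralizer $A$ of $M$ in $D$ has order $b$. If $A$ centralized $G_1$ then it would be the unique subgroup of $G_0$ of its order, and so would be normal in $G$. This is impossible, since $A\neq 1$ fixes a point of $X$. Hence $P=[G_1,A]$ is nontrivial. By coprime action $G_1=G_1^{A}\times P$, so $P\cap M=1$. For $1\neq\mu\in M$, formula \eqref{eqn_herbrand} now gives $0<b(\mu P)<b$. But $A$ centralizes $\mu P\in G_1/P$, so $b$ divides $b(\mu P)$ by \eqref{eqn_divides}, a contradiction.
\end{proof}

\begin{thm} \label{thm_commutative}
Let $L/K$ be a finite separable extension of local fields with ramification index $e$, let $H=E[N]^{G}$ be a commutative Hopf algebra giving a Hopf-Galois structure on $L/K$, and let $\B$ be a fractional ideal of $L$, with $\B\OO_E=\PP_E^{j}$. Then $\B$ is free over $\OO_E[N]^{G}$ if and only if one of the following holds:
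\begin{enumerate}
\item[(a)] $L/K$ is tame;
\item[(b)] $e$ is a power of $p$, $E/K$ is weakly ramified, $G_1\subseteq N$, and $j\equiv 1\pmod{e}$.
\end{enumerate}
\end{thm}
\begin{proof}
Write $N=S\times T$, with $T$ the Sylow $p$-subgroup. By Theorem \ref{thm_main}, freeness is equivalent to (i)--(iv). A regular abelian group is its own centralizer in $\Perm(X)$, so (i) says that $G_1\subseteq T$. Given this, (ii) says that $G_2=1$, by Proposition \ref{prop_abelian_weak}, and then (iii) says that $j\equiv 1\pmod{|G_1|}$. These three conditions hold in both (a) and (b). We therefore assume them, and examine (iv).

The indecomposable projective $k[\Gamma]$-modules are the modules $Q$ induced from the simple modules $V$ of the group $S\rtimes C$, whose order is prime to $p$. As $C$-modules, $Q\cong k[T]\otimes V$.

Suppose that $L/K$ is tame. Then $C=G_0$ is normal in $G$, which is transitive on the set $S\backslash X$ of $p$-power cardinality. The $C$-orbits on this set all have the same length, which must therefore be $1$. Hence $C$ acts trivially on $N/S\cong T$, and $Q^{C}\neq 0$ if and only if $V^{C}\neq 0$. Now $V$ is induced from a character $\psi\xi$ of $S\rtimes C_\psi$, where $\psi$ is a character of $S$, $C_\psi$ is its stabilizer, and $\xi$ is a character of $C_\psi$. We have $V^{C}\neq 0$ if and only if $\xi=1$. Thus $Q^{+}$ depends only on the $C$-orbit of $\psi$. It follows that, for any projective module $Y$, the module $Y^{+}$ depends only on the restriction of $Y$ to $N$. Therefore $(\chi^{a}\otimes k[X])^{+}\cong k[N]^{+}\cong k[N]$, and (iv) holds.

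Suppose that $L/K$ is wild. By \eqref{eqn_divides}, $C$ acts freely on the nonempty subset $G_1\setminus\{1\}$ of $T$. Hence every $Q$ contains the regular representation of $C$, and $Q^{+}=Q$. Condition (iv) thus reads $\chi^{a}\otimes k[X]\cong k[N]$. A generator of $C$ fixes a point of $N$, so if (iv) holds then, on comparing Brauer characters, it also fixes a point of $X$. In that case $|C|=|D|$, and $e=|G_1|$ is a power of $p$. Conversely, if $e$ is a power of $p$ then (iv) holds by Corollary \ref{cor_ppower}.
\end{proof}

Case (b) occurs for non-normal extensions of every $p$-power degree greater than $2$:

\begin{example}
Let $q>2$ be a power of $p$ and let $L=K(\alpha)$, where $\alpha^{q}+\pi_K\alpha+\pi_K=0$. The other conjugates of $\alpha$ are the elements $\alpha(1+u)$, where $u$ is a root of
\[ \frac{(1+U)^{q}-1}{U}+\pi_K\alpha^{1-q}\in L[U]. \]
This polynomial is Eisenstein of degree $q-1$, so $E/L$ is tame with ramification index $q-1$, and $v_E(u)=1$. It follows that $G_1$ is regular on $X$ and that $G_2=1$. Thus $N=G_1$ gives a commutative Hopf-Galois structure on $L/K$, and $\PP_L^{h}$ is free over $\Lambda^{G}$ if and only if $h\equiv-1\pmod{q}$. Since $G_1\subseteq N$ forces $N=G_1$, no ideal is free over $\Lambda^{G}$ in any other commutative structure on this extension.
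\end{example}

\section{Abelian extensions of number fields} \label{sec_global}

In an abelian extension of number fields the ramification groups of a prime are normal in the Galois group, as they are in the local case. This allows us to remove the tameness hypothesis from \cite[Theorem 6.2]{Truman18}.

\begin{thm}
Let $L/K$ be an abelian extension of number fields with group $G$, let $H=L[N]^{G}$ be a commutative Hopf algebra giving a Hopf-Galois structure on $L/K$, and let $\B$ be a $G$-stable fractional ideal of $L$. Then $\B$ is locally free over $\OO_L[N]^{G}$ if and only if, for every wildly ramified prime $\PP$ of $L$, the ramification groups $G_i$ of $\PP$ satisfy
\[ G_2=1, \qquad G_0\subseteq N, \qquad v_{\PP}(\B)\equiv 1\pmod{|G_0|}. \]
\end{thm}
\begin{proof}
Here $X=G$ and $\B=\B[X]^{G}$. Fix a prime $\p$ of $K$ and a prime $\PP$ of $L$ above it, with decomposition group $G_{\PP}$, and put $j=v_{\PP}(\B)$. Projection to the factor at $\PP$ identifies the completions of $\B$ and $\OO_L[N]^{G}$ at $\p$ with $\PP_{L_\PP}^{j}[X]^{G_\PP}$ and $\OO_{L_\PP}[N]^{G_\PP}$. Hence Proposition \ref{prop_base_change} holds for these completions, with $\Eb$ the completed maximal unramified extension of $L_\PP$. The proofs of Propositions \ref{prop_quotient} and \ref{prop_commutator} also apply to them, because the trace of $\B$ to $L^{M}$ is a $G$-stable fractional ideal, and so is stable under $\OO_L[N/M]^{G}$.

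Apart from these three propositions, the proofs of Theorems \ref{thm_main} and \ref{thm_commutative} use $G$ only as a transitive subgroup of $\Perm(X)$ normalizing $N$ and $G_0$. In particular, $G_1$ acts trivially on $T\backslash X$, since this transitive $G$-set has cardinality prime to $p$. Thus the completion of $\B$ at $\p$ is free if and only if (a) or (b) of Theorem \ref{thm_commutative} holds, with $e=|G_0|$. Finally, since $G_0$ is abelian, \eqref{eqn_divides} shows that if $G_1\neq 1$ and $G_2=1$ then $G_0=G_1$. For a wildly ramified prime, (b) therefore takes the stated form.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ByottLettl} N.~P. Byott and G. Lettl, {\em Relative Galois module structure of integers of abelian fields}, J. Th\'eor. Nombres Bordeaux {\bf 8} (1996), 125--141.

\bibitem{Childs} L.~N. Childs, {\em Taming Wild Extensions: Hopf Algebras and Local Galois Module Theory}, Mathematical Surveys and Monographs 80, American Mathematical Society, 2000.

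\bibitem{CR} C.~W. Curtis and I. Reiner, {\em Methods of Representation Theory}, Vol. I, Wiley, 1981.

\bibitem{Elder} G.~G. Elder, {\em Ramified extensions of degree $p$ and their Hopf-Galois module structure}, J. Th\'eor. Nombres Bordeaux {\bf 30} (2018), 19--40.

\bibitem{GilMunoz} D. Gil-Mu\~noz, {\em The module structure of ideals in degree $p$ extensions of $p$-adic fields}, arXiv:2611.02301 (2026).

\bibitem{GP} C. Greither and B. Pareigis, {\em Hopf Galois theory for separable field extensions}, J. Algebra {\bf 106} (1987), 239--258.

\bibitem{Johnston} H. Johnston, {\em Explicit integral Galois module structure of weakly ramified extensions of local fields}, Proc. Amer. Math. Soc. {\bf 143} (2015), 5059--5071.

\bibitem{Kock} B. K\"ock, {\em Galois structure of Zariski cohomology for weakly ramified covers of curves}, Amer. J. Math. {\bf 126} (2004), 1085--1107.

\bibitem{Serre} J.-P. Serre, {\em Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

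\bibitem{Truman11} P.~J. Truman, {\em Towards a generalisation of Noether's theorem to nonclassical Hopf-Galois structures}, New York J. Math. {\bf 17} (2011), 799--810.

\bibitem{Truman13} P.~J. Truman, {\em Integral Hopf-Galois structures for tame extensions}, New York J. Math. {\bf 19} (2013), 647--655.

\bibitem{Truman18} P.~J. Truman, {\em Commutative Hopf-Galois module structure of tame extensions}, J. Algebra {\bf 503} (2018), 389--408. Numbering as in arXiv:1708.06267.

\bibitem{Ullom} S. Ullom, {\em Integral normal bases in Galois extensions of local fields}, Nagoya Math. J. {\bf 39} (1970), 141--148.

\end{thebibliography}

\end{document}
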